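# A Short Proof of the Hardness of Dominant-Strategy Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobzinski, Ron and Vondrák proved that deterministic dominant-strategy mechanisms for combinatorial auctions with $m$ items and general valuations need $2^{m^{\Omega(1)}}$ communication to achieve approximation ratio $m^{1-\varepsilon}$. Qiu later obtained the tight trade-off. Both proofs use exponentially many scales of values and reduce to a distributional lower bound for simultaneous algorithms. We give a short direct proof that does neither. It yields the tight trade-off, needs only integer values up to $m^4$, and shows that a single message must be long, however many rounds the mechanism has.

## 1. Introduction

### Known results

Randomized dominant-strategy mechanisms can approximate the optimal welfare in a combinatorial auction within $O(\sqrt m)$ using polynomial communication [DNS06]. The main theorem of Dobzinski, Ron and Vondrák says that deterministic ones cannot come close.

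**Theorem A** ([DRV22, Theorem 4.1]). *Fix $\varepsilon>0$. Consider a deterministic, normalized, dominant-strategy mechanism with no negative transfers, for $n=\Omega(m^{2-\varepsilon})$ bidders with general valuations whose values can be described with $\mathrm{poly}(m)$ bits. If its approximation ratio is better than $m^{1-4\varepsilon}$, then it communicates at least $\mathrm{poly}\big(2^{m^{\varepsilon^2/2}}/n\big)$ bits.*

The best previous bound is due to Qiu [Qiu26, Theorem 1.3]. For $\log m\le\gamma\le m$, deterministic, individually rational, dominant-strategy mechanisms with no negative transfers and $2^\gamma$ communication have ratio $\Omega(m/\gamma)$. This matches the mechanism of Qiu and Weinberg [QW24]. Qiu also treats XOS and gross-substitutes valuations, which we do not.

### What is new

We give a short, self-contained proof of the following theorem. Section 2 defines the terms and deduces both Theorem A and Qiu's bound for general valuations.

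**Theorem 1.** *Let $\alpha,k$ be positive integers, and let there be $n\ge120\alpha$ bidders and $m\ge320\alpha k$ items. Consider a deterministic, individually rational, dominant-strategy mechanism with no negative transfers, for general valuations with values in $\{0,1,\dots,m^4\}$. If it is an $\alpha$-approximation and has $c$-bit messages, then*
$$c\ \ge\ \frac{e^{k/8}}{240\,\alpha}.$$

The statement is stronger than the earlier ones in two respects. Both earlier proofs use doubly exponential values written in floating point, whereas ours are integers of $O(\log m)$ bits. Also, the earlier theorems bound the total communication, whereas ours bounds a single message.

The main contribution is the simpler proof:

| Task | [DRV22] | This paper |
|---|---|---|
| Find the important round | A search through $2^m$ scales, chains of neighboring valuations, propagation between bidders, and averaging to find a common scale | One lexicographic minimum |
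| Use the shortness of messages | A distributional lower bound for simultaneous algorithms, a reduction to it, and "diluted" instances | Pigeonhole and a union bound |
| Handle winners with zero utility | Exponentially fine noise | One coin per bidder |

Qiu's proof avoids the averaging over scales. It keeps the doubly exponential range, the hard distribution and the reduction, and it adds an amplification step and a randomized allocation rule.

The only outside result in our proof is Hoeffding's bound [Hoe63]:
$$\Pr[\mathrm{Bin}(k,1/2)\le k/4]\le e^{-k/8}.$$

**Credit for ideas.** The splicing argument in Lemma 2 comes from [RSTWZ21, DRV22]. The instance with a shared center and a private set for each group is from [DRV22]. Playing low, medium and grand-bundle types against one another follows Ron's lower bounds for obviously strategy-proof mechanisms [Ron24]. Qiu also uses the value of the grand bundle, and doubles values to create positive utility. Our worst-case counting is in the spirit of the deterministic lower bound for matching in [DNO14].

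## 2. The model and the consequences of Theorem 1

We use the blackboard model of [DRV22]. There is a set $M$ of $m$ items. A *valuation*, or *type*, is a monotone function $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Utility is value minus payment.

A mechanism is a finite rooted tree. At each internal node the bidders simultaneously send public messages, and distinct tuples of messages lead to distinct children. A silent bidder has just one possible message. Each leaf specifies disjoint bundles and payments.

A *strategy* chooses a message at every internal node. The mechanism prescribes a strategy for each bidder and type. It is *dominant-strategy* if the prescribed strategy maximizes the bidder's utility against all strategies of the others.

The *play* of a profile $v=(v_1,\dots,v_n)$ is the root-to-leaf path produced by the prescribed strategies. We say that $v$ *reaches* the nodes on its play. The remaining hypotheses of Theorem 1 are as follows.

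- *Individual rationality (IR):* utilities are nonnegative in every play.
- *No negative transfers:* payments are nonnegative.
- *$\alpha$-approximation:* the welfare in every play is at least $1/\alpha$ times the optimum.
- *$c$-bit messages:* at each node, each bidder sends at most $2^c$ different messages over all plays through that node. This holds in particular if the total communication is at most $c$ bits.

A mechanism is *normalized* if the empty bundle has price $0$ in the menu each bidder faces. Since a bidder receives a most profitable bundle from his menu, normalization implies IR. The same deduction is made in [DRV22].

**Theorem 1 implies Theorem A.** No ratio is below $1$, so assume $\varepsilon<1/4$. Take $\alpha=\lceil m^{1-4\varepsilon}\rceil$ and $k=\lfloor m/(320\alpha)\rfloor=\Theta(m^{4\varepsilon})$. For large $m$ we have $n\ge120\alpha$, so the communication is $2^{\Omega(m^{4\varepsilon})}$. This exceeds every fixed polynomial in $2^{m^{\varepsilon^2/2}}/n$.

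**Theorem 1 implies the tight trade-off.** Suppose $c\le2^\gamma$ with $\gamma\ge\log_2m$. Let $\alpha$ be the ratio rounded up, and let $k=\lceil12\gamma\rceil$. If $n\ge120\alpha$ and $m\ge320\alpha k$, then $c\ge e^{3\gamma/2}/m>2^\gamma$, a contradiction. So the ratio is $\Omega(\min\{n,m/\gamma\})$.

## 3. Proof of Theorem 1

We will call a bidder alive as long as his messages are consistent with a huge value for $M$. We find a round in which all bidders who are still alive cease to be so. Their messages in that round are too short to reveal who wants certain disjoint sets. Yet incentives force the mechanism to commit to its winners in that round.

### 3.1 Setup

Suppose that $c<e^{k/8}/(240\alpha)$. Give surplus bidders the zero valuation and fix their prescribed strategies, so that $n=120\alpha$. Put $r=40\alpha$ and $L=2\alpha n$. Then
$$n=3r,\qquad m\ge 2kn+(r+1)k,\qquad 2cn\,e^{-k/8}<1. \tag{1}$$

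A *demand* is a valuation $u$ with values in $\{0,1\}$ and $u(M)=1$. It *accepts* the sets of value $1$. We use three kinds of types:

- *low* types $u$ and $2u$, where $u$ is a demand;
- *medium* types $Lu$, where $u$ is a demand;
- the *top* type $g$, which values $M$ at $L^2\le m^4$ and every other set at $0$.

A bidder *wins* if he receives a bundle of positive value, and otherwise he *loses*. Since payments are nonnegative, a bidder with positive utility wins.

**Lemma 1.** *Against low and medium types, a bidder of type $g$ receives $M$. Against low types, he also pays less than $L$.*

*Proof.* The others have total value less than $nL<L^2/\alpha$, so the approximation guarantee forces the mechanism to give him $M$. If the others are low, their total value is at most $2(n-1)<(L-1)/\alpha$. Then even the type that values $M$ at $L-1$ and all other sets at $0$ receives $M$. That type pays at most $L-1$ by IR, and $g$ could imitate it. ∎

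For a node $x$, let $R_i(x)$ be the set of types of bidder $i$ that prescribe, at every proper ancestor of $x$, the message that $i$ sends on the path to $x$. Thus $v$ reaches $x$ if and only if $v_i\in R_i(x)$ for all $i$.

**Lemma 2 (splicing).** *Let $v,v'$ be profiles with $v_j,v'_j\in R_j(x)$ for all $j\ne i$, and suppose exactly one of $v_i,v_i'$ lies in $R_i(x)$. If the bundle and payment of $i$ in $v'$ would give type $v_i$ positive utility, then $i$ wins in $v$.*

*Proof.* Both plays follow the path to $x$ until one of $v_i,v'_i$ departs from it. At that node the two plays differ in the message of $i$ and in no other message. They share no later node. Hence each $j\ne i$ has a single strategy that acts as $v_j$ on the first play and as $v'_j$ on the second.

Against these strategies, the strategy prescribed for $v_i$ produces the first play, and deviating to that of $v_i'$ produces the second. By dominance, the first play gives $v_i$ positive utility. ∎

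### 3.2 The critical round

Call bidder $i$ *alive* at $x$ if $g\in R_i(x)$. Everyone is alive at the root. A bidder stays alive exactly as long as he sends the messages that $g$ would send.

**Lemma 3.** *If a profile $v$ of low types reaches a node $x$ at which someone is alive, then every winner in $v$ is alive at $x$.*

*Proof.* Suppose $j$ is alive at $x$ and some winner $i$ is not. Write $v_i\in\{u,2u\}$ for a demand $u$. Obtain $\tilde v$ from $v$ by giving $i$ the type $Lu$ and $j$ the type $g$. By Lemma 1, $i$ loses in $\tilde v$.

Type $Lu$ would get positive utility from the outcome of $i$ in $v$, where he pays at most $2$ by IR. By Lemma 1, it would also get positive utility from his outcome in $(g,v_{-i})$.

Now $v_i\in R_i(x)$ and $g\notin R_i(x)$. So, whether or not $Lu\in R_i(x)$, Lemma 2 applies to $\tilde v$ and one of these two profiles. It says that $i$ wins in $\tilde v$, a contradiction. ∎

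Call a profile $v$ of low types *spread* if there are disjoint sets $D_1,\dots,D_n$ of size $2k$ with $v_i(D_i)>0$ for all $i$. Such profiles exist by (1). On a spread profile the mechanism achieves welfare at least $n/\alpha>2$, so there are at least two winners. Lemma 3 therefore gives:

$$\text{No node on the play of a spread profile has exactly one alive bidder.} \tag{2}$$

Moreover, nobody is alive at the leaf of such a play. If $j$ were, then $(g,v_{-j})$ would reach the same leaf. By Lemma 1 that leaf would give $M$ to $j$, leaving at most one winner.

For each spread profile, list the numbers of alive bidders at the successive nodes of its play, padded with zeros. **Fix a spread profile $\bar v$ whose list is lexicographically smallest**, together with its sets $D_1,\dots,D_n$.

Let $x^*$ be the last node on the play of $\bar v$ at which someone is alive. It is not a leaf. Let $N$ be the set of bidders alive at $x^*$, and let $s_i(t)$ be the message that type $t$ of bidder $i$ sends at $x^*$. Call an item *free* if it lies in no $D_i$, and call a demand *free* if it accepts some set of $2k$ free items.

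**Lemma 4.** *Let $i\in N$, let $u$ be a free demand, and let $t\in\{u,2u\}$. Then $t\in R_i(x^*)$ and $s_i(t)\ne s_i(g)$.*

*Proof.* The profile $v'=(t,\bar v_{-i})$ is spread.

Suppose $t\notin R_i(x^*)$. Then the plays of $\bar v$ and $v'$ split at a proper ancestor of $x^*$, where only the message of $i$ differs. There $\bar v_i$ sends the same message as $g$, and $t$ does not. So the next node on the play of $v'$ has one alive bidder fewer than the next node on the play of $\bar v$. This contradicts the choice of $\bar v$.

Hence $v'$ reaches $x^*$. On the play of $\bar v$, nobody is alive after $x^*$. If $s_i(t)=s_i(g)$, then $i$ would be the only bidder alive at the next node on the play of $v'$, contradicting (2). ∎

### 3.3 Short messages hide a set

Divide the $n$ bidders into $r$ groups of three.

**Lemma 5.** *There are disjoint sets $B,A_1,\dots,A_r$, each of $k$ free items, and free demands $u_i^+,u_i^-$ for $i\in N$, such that for every $i\in N$, say in group $h$:*

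*(a) $s_i(u_i^+)=s_i(u_i^-)$ and $s_i(2u_i^+)=s_i(2u_i^-)$;*

*(b) $u_i^+$ accepts $A_h$, and every set it accepts contains at least $k$ items of $A_h\cup B$;*

*(c) every set accepted by $u_i^-$ contains more than $k/4$ items of $B$.*

*Proof.* By (1), we can arrange $(r+1)k$ free items in $k$ rows of length $r+1$. Fix $i\in N$ and a set $T$ consisting of two items from each row. A *transversal* of $T$ is a subset with one item from each row. Two transversals are *far* if they differ in more than $k/4$ rows.

For a family $\mathcal F$ of transversals of $T$, let $u_{\mathcal F}$ be the free demand that accepts exactly the sets containing $T$ or a member of $\mathcal F$. The *signature* of $\mathcal F$ is the pair $\big(s_i(u_{\mathcal F}),s_i(2u_{\mathcal F})\big)$. By Lemma 4, both messages occur in plays through $x^*$, so there are at most $2^{2c}$ signatures.

Call a transversal $A$ *hidden* for $(i,T)$ if there are families $\mathcal F^+,\mathcal F^-$ with the same signature such that $A\in\mathcal F^+$ and every member of $\mathcal F^-$ is far from $A$.

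Let $\mathcal C$ be a maximal family of pairwise far, non-hidden transversals. Distinct subfamilies of $\mathcal C$ have distinct signatures, since otherwise a member of their symmetric difference would be hidden. Hence $|\mathcal C|\le2c$. By maximality, every non-hidden transversal differs from some member of $\mathcal C$ in at most $k/4$ rows. By Hoeffding's bound, the fraction of transversals that are not hidden is at most $2c\,e^{-k/8}$.

Now permute each row independently and uniformly at random, and let $B,A_1,\dots,A_r$ be the columns. Conditioned on $A_h\cup B=T$, the set $A_h$ is a uniform transversal of $T$. Since $2cn\,e^{-k/8}<1$, a union bound gives an outcome in which $A_h$ is hidden for $(i,A_h\cup B)$ for every group $h$ and every $i\in N$ in that group.

Take $u_i^\pm=u_{\mathcal F^\pm}$ for the corresponding families. Properties (a) and (b) are immediate. For (c), $T$ contains all of $B$, and every transversal far from $A_h$ contains more than $k/4$ items of $B$. ∎

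### 3.4 The contradiction

For $w\in\{1,2\}^N$, a *$w$-profile* gives each $i\in N$ one of the types $w_iu_i^+$ and $w_iu_i^-$, and gives each $i\notin N$ the type $\bar v_i$. By Lemmas 4 and 5(a), all $w$-profiles reach $x^*$ and continue to the same child $x_w$, at which nobody is alive.

Call $i\in N$ *hopeful* for $w$ if he wins in $(u_i^+,v'_{-i})$ for some $w$-profile $v'$. **This does not depend on $w_i$.** Define
$$X=\{i\in N: w_i=1,\ i\text{ is not hopeful}\},\qquad Y=\{i\in N: w_i=2,\ i\text{ is hopeful}\}.$$
Whatever the other coordinates of $w$ are, exactly one value of $w_i$ puts $i$ in $X\cup Y$. By averaging, as in the familiar hat-guessing puzzle, we can fix $w$ with
$$|X|+|Y|\ge|N|/2. \tag{3}$$
Let $d=n-|N|$.

**Claim 1.** $d+|X|\le18\alpha$.

*Proof.* Take the $w$-profile with sign $+$ on $X$ and sign $-$ on $N\setminus X$. The bidders in $X$ lose because they are not hopeful. The bidders outside $N$ lose by Lemma 3, applied at $x^*$. At most three of the others win, by Lemma 5(c). So the welfare is at most $6$.

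On the other hand, we could give $D_i$ to each $i\notin N$, and give $A_h$ to a member of $X$ in every group $h$ that has one. This has welfare at least $d+|X|/3$. Hence $d+|X|/3\le6\alpha$. ∎

**Claim 2.** $|Y|\le r+1$.

*Proof.* Start from the $w$-profile with all signs $+$. For each $i\in Y$ with $Lu_i^+\in R_i(x_w)$, raise his type from $2u_i^+$ to $Lu_i^+$. The resulting profile $v$ still reaches $x_w$. We show that every $i\in Y$ wins in $v$. Write $u=u_i^+$, and let $v'$ be a $w$-profile witnessing that $i$ is hopeful.

- *If $i$ was raised*, then $v_i=Lu\in R_i(x_w)$ and $g\notin R_i(x_w)$. In $(g,v'_{-i})$ he receives $M$ for less than $L$, by Lemma 1.
- *If $i$ was not raised*, then $v_i=2u\in R_i(x_w)$ and $Lu\notin R_i(x_w)$. Against $v'_{-i}$, type $u$ wins and pays at most $1$ by IR. Type $Lu$ could imitate it and get utility at least $L-1$. So in $(Lu,v'_{-i})$ he receives a set accepted by $u$ and pays at most $1$.

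In either case the outcome described would give type $v_i$ positive utility. Lemma 2, applied at $x_w$, shows that $i$ wins in $v$.

By Lemma 5(b), each member of $Y$ therefore receives at least $k$ of the $(r+1)k$ items in $B\cup A_1\cup\dots\cup A_r$. ∎

Combining (3) with the two claims,
$$60\alpha=\frac n2\ \le\ d+\frac{|N|}{2}\ \le\ d+|X|+|Y|\ \le\ 18\alpha+r+1=58\alpha+1 .$$
This is false for $\alpha\ge1$, which proves Theorem 1. ∎
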